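\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmI}{Theorem $1'$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Exponential conjugator length]{Groups with exponential conjugator length functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Riley proved that certain central extensions of groups $F_m\rtimes F_2$ have exponential conjugator length functions. We give a short proof that needs neither a classification of centralisers nor estimates on roots. It applies to the group built from any atoroidal automorphism of $F_m$, and it determines exactly which of these groups have exponential conjugator length.

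\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F10.

\noindent\emph{Key words and phrases:} conjugator length, central extension, hyperbolic group.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Conjugator length measures how far one may have to search for a proof that two group elements are conjugate. For a finitely generated group $\Gamma$ with word length $|\cdot|$, let $\CL_\Gamma(n)$ be the least integer such that any conjugate $u,v\in\Gamma$ with $|u|+|v|\le n$ satisfy $w^{-1}uw=v$ for some $w$ with $|w|\le\CL_\Gamma(n)$. The subject is surveyed in \cite{BRS}.

The first finitely presented groups for which this function was shown to be exponential are due to Bridson and Riley \cite{BR}. Using $S$-machines, Gillis and Wagner \cite{GW} have since realised every Dehn function as the conjugator length function of a finitely presented group. The groups of \cite{BR} have the attraction of very small presentations, and the aim of this article is to supply a correspondingly small proof of the following result.

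\begin{theorem}[Bridson--Riley]\label{t:example}
The finitely presented group
\[
\Lambda=\left\langle a_1,a_2,a_3,s,t,\lambda\ \middle|\
\begin{array}{l}
s^{-1}a_1s=a_2,\ \ s^{-1}a_2s=a_3,\ \ s^{-1}a_3s=a_1a_2a_3,\\
{[t,a_1]}=[t,a_2]=[t,a_3]=\lambda,\ \ \lambda\text{ central}
\end{array}\right\rangle
\]
has $\CL_\Lambda(n)\simeq 2^n$.
\end{theorem}

As in \cite{BR}, we treat a whole family. Let $F$ be the free group with basis $a_1,\dots,a_m$. Let $\phi\in\mathrm{Aut}(F)$ be \emph{atoroidal}: no positive power of $\phi$ fixes a non-trivial conjugacy class. Set
\[
\Lambda^\phi=\gen{\,a_1,\dots,a_m,s,t,\lambda\mid s^{-1}a_is=\phi(a_i),\ [t,a_i]=\lambda\ \ \forall i,\ \ \lambda\text{ central}\,}.
\]
Let $\eps\colon F\to\Z$ be the exponent sum, so that $\eps(a_i)=1$ for all $i$, and define
\[
\mu(n)=\max\bigl\{\,|\eps(\phi^k(a_i))| \ :\ 1\le i\le m,\ |k|\le n\,\bigr\}.
\]
We say that $\phi$ has \emph{homological stretch} if $\mu(n)\succeq 2^n$.

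\begin{thmI}
For every atoroidal $\phi$,
\[
\mu(n)\ \preceq\ \CL_{\Lambda^\phi}(n)\ \preceq\ n^3\mu(n).
\]
In particular, $\CL_{\Lambda^\phi}(n)\simeq 2^n$ if and only if $\phi$ has homological stretch.
\end{thmI}

The last sentence follows from the display because $\mu$ grows at most exponentially. Its `if' direction is Theorem~$1'$ of \cite{BR}, with one proviso about the hypothesis. Homological stretch is described there in two ways: by exponential growth of the exponent sums of $\phi^n(a_i)$ for some $i$, and by $\phi$ having an eigenvalue of modulus greater than $1$ on the abelianisation of $F$. The first is the one used in the proof there, and it implies our condition. The second turns out not to be equivalent to it. We show in Section~\ref{s:stretch} that the eigenvalue condition suffices after inverting at most one of the $a_i$, and that without this adjustment the conclusion can fail.

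The fibre products higher in the Grzegorczyk hierarchy that also appear in \cite{BR} are a separate construction, which we do not discuss.

\subsection*{Outline of the proof}
Modulo its central subgroup $\gen\lambda$, an element of $\Lambda^\phi$ is determined by its images in two torsion-free hyperbolic groups, $H=\gen{F,s}$ and $E=\gen{s,t}$. In such a group, \emph{every} conjugator from $h\ne1$ to $h'$ is a power of $h$ times an element of length at most $|h|+|h'|$ plus a constant (Lemma~\ref{l:hyp}).

Given that $w$ conjugates $u$ to $v$, we shorten $w$ as follows. If the exponent sum of $s$ in $u$ is non-zero, then multiplying $w$ by a suitable power of $u$ already gives a conjugator of quadratic length, up to a power of $\lambda$. No estimate on the centre is needed. If that exponent sum is zero, then $w$ is the product of a short element and an element $z$ that commutes with $u$ modulo $\lambda$. All that matters about $z$ is the power of $\lambda$ given by $[u,z]$, and one application of B\'ezout's Lemma replaces $z$ by a short enough element with the same commutator.

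By contrast, the upper bound in \cite{BR} rests on a five-case classification of centralisers in $\Lambda^\phi/\gen\lambda$, with a separate argument for each case. It also calls on the uniformly monotone cyclics property from \cite{Bridson} to bound maximal roots, and on a distortion estimate that tracks the prefixes of a carefully chosen conjugator. None of these is needed here.

\subsection*{Earlier work}
From \cite{BR} we take the groups, the two retractions, the shuffling argument of Section~\ref{s:dist}, the use of a quantified B\'ezout Lemma, and the lower bound argument of Section~\ref{s:lower}. The homomorphism $\zeta$ of Section~\ref{s:upper} is an instance of the $\zeta$-maps of \cite{BRS}. Adjusting a conjugator by elements of the centraliser, such as powers of $u$, is a familiar device for extensions and fibre products; compare \cite{Sale} and \cite[Section~7]{Bridson}. The proof of Lemma~\ref{l:hyp} adapts the standard proof of Lysenok's linear bound for hyperbolic groups (\cite{Lysenok}, \cite[III.$\Gamma$.2]{BH}), and that of Lemma~\ref{l:bezout} is the one-dimensional Steinitz rearrangement argument.

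\section{Preliminaries}\label{s:prelim}

\subsection*{Conventions}
Throughout, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For $f,g\colon\N\to\N$, the notation $f\preceq g$ means that $f(n)\le Cg(Cn+C)+Cn+C$ for some constant $C$ and all $n$, and $f\simeq g$ means that $f\preceq g\preceq f$. We fix an atoroidal $\phi$ and write $\Lambda$ for $\Lambda^\phi$.

\subsection*{Hyperbolic groups}
The proof of Theorem~$1'$ quotes two results, both of which also underlie \cite{BR}.

\begin{prop}[\cite{BF,Brinkmann}]\label{p:brinkmann}
If $\phi$ is atoroidal, then $F\rtimes_\phi\Z$ is hyperbolic.
\end{prop}

\begin{prop}[{\cite[Corollary III.$\Gamma$.3.10]{BH}}]\label{p:cyclic}
Let $c$ be an element of infinite order in a hyperbolic group. Then
\begin{enumerate}
\item there is a constant $C$ such that $|p|\le C|c^p|$ for all $p\in\Z$, and
\item $\gen c$ has finite index in the centraliser of $c$.
\end{enumerate}
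\end{prop}

\section{A quantification of B\'ezout's Lemma}\label{s:bezout}

\begin{lemma}\label{l:bezout}
Let $M\in\N$ and let $X$ be a set of integers in $[-M,M]$. If $N\in[-M,M]$ lies in the subgroup of $\Z$ generated by $X$, then $N$ is a sum of at most $2M$ terms from $X\cup-X$.
\end{lemma}

\begin{proof}
Write $N$ as such a sum with as few terms as possible, and order the terms as follows. While terms of both signs remain, take a negative one if the running total is non-negative, and a positive one otherwise. This keeps the running total in $[-M,M]$. Thereafter it moves monotonically to $N$, and so stays in $[-M,M]$. By minimality the running totals, including the initial $0$, are distinct. So there are at most $2M$ terms.
\end{proof}

\section{The structure of $\Lambda$}\label{s:structure}

As $\lambda$ is central, the relation $[t,a_i]=\lambda$ can be rewritten as $a_i^t=a_i\lambda^{-1}$. The presentation therefore exhibits $\Lambda$ as $(F\times\gen\lambda)\rtimes E$, where $\gen\lambda\cong\Z$, the group $E$ is free on $s$ and $t$, and
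\[
f^s=\phi(f),\qquad f^t=f\lambda^{-\eps(f)}\qquad(f\in F).
\]
The subgroups $H=\gen{F,s}=F\rtimes_\phi\Z$ and $E$ are torsion-free, and both are hyperbolic, the former by Proposition~\ref{p:brinkmann}.

Let $g\mapsto g_H$ be the retraction $\Lambda\to H$ that kills $t$ and $\lambda$, and let $g\mapsto g_E$ be the retraction $\Lambda\to E$ that kills $F$ and $\lambda$. Let $\sigma\colon\Lambda\to\Z$ be the exponent sum of $s$. Then $\sigma(g)=\sigma(g_H)=\sigma(g_E)$ and $H\cap\ker\sigma=F$. Put $E_0=E\cap\ker\sigma$.

From now on $|g|$ denotes word length in the given generators of $\Lambda$, even when $g\in F$. The retractions send each generator to itself or to $1$. So $|\cdot|$ restricts to the word lengths of $H$ and $E$, and $|g_H|$, $|g_E|$ and $|\sigma(g)|$ are all at most $|g|$.

Write $g\equiv g'$ when $g\in g'\gen\lambda$; conjugation by $g$ and by $g'$ then have the same effect. If $g=f\lambda^kx$ with $f\in F$ and $x\in E$, then $g_H=fs^{\sigma(g)}$ and $g_E=x$. Hence
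\begin{equation}\label{e:coords}
g\equiv g_H\,s^{-\sigma(g)}\,g_E\qquad\text{for all }g\in\Lambda .
\end{equation}

Conjugating $f\in F$ by $x\in E$ one letter at a time gives
\begin{equation}\label{e:action}
f^x=\phi^{\sigma(x)}(f)\,\lambda^{\chi_x(f)},
\end{equation}
where $\chi_x\in\Hom(F,\Z)$ is a sum of at most $|x|$ terms $\pm\,\eps\circ\phi^k$ with $|k|\le|x|$, one for each letter $t^{\pm1}$ of $x$.

For $b\in E_0$, equation \eqref{e:action} reads $f^b=f\lambda^{\chi_b(f)}$. So $F$ and $E_0$ commute modulo $\lambda$, and $b\mapsto\chi_b$ is a homomorphism $E_0\to\Hom(F,\Z)\cong\Z^m$. Subgroups of $\Z^m$ are finitely generated, so we can fix a finite set $T\subset E_0$ such that
\begin{equation}\label{e:T}
\{\chi_b: b\in T\}\ \text{ generates }\ \{\chi_b:b\in E_0\}.
\end{equation}

\section{The distortion of $\gen\lambda$}\label{s:dist}

\begin{lemma}\label{l:dist}
If $|\lambda^N|\le n$, then $|N|\le n^2\mu(n)$.
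\end{lemma}

\begin{proof}
Represent $\lambda^N$ by a word $x_0g_1x_1\cdots g_lx_l$ of length at most $n$, where each $g_j$ is a letter $a_i^{\pm1}$ or $\lambda^{\pm1}$ and each $x_j$ is a word in $s$ and $t$. Retracting to $E$ shows that $x_0\cdots x_l=1$, so
\[
\lambda^N=\prod_{j=1}^l g_j^{\,x_jx_{j+1}\cdots x_l}.
\]
The factors lie in the direct product $F\times\gen\lambda$. By \eqref{e:action}, the exponent of $\lambda$ in each has absolute value at most $n\mu(n)$. These exponents sum to $N$, and $l\le n$.
\end{proof}

\section{Conjugators in hyperbolic groups}\label{s:hyp}

\begin{lemma}\label{l:hyp}
For each torsion-free hyperbolic group $\Gamma$ with a finite generating set, there is a constant $K$ such that for all $h,w\in\Gamma$ with $h\neq1$,
\[
w=h^py\quad\text{for some }p\in\Z\text{ and }y\in\Gamma\text{ with }\ |y|\le|h|+|h^w|+K .
\]
\end{lemma}

\begin{proof}
Let $d$ be the word metric. Choose an integer $\delta$ such that, in any geodesic quadrilateral in the Cayley graph, each vertex on one side is within $\delta$ of a vertex on another side.

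Let $y$ be a shortest element of the coset $\gen hw$, put $\ell=|y|$, and let $1=y_0,y_1,\dots,y_\ell=y$ be the vertices of a geodesic. This geodesic and its translate by $h$ are opposite sides of a quadrilateral whose other sides, $[1,h]$ and $[y,hy]$, have lengths $|h|$ and $|h^y|=|h^w|$. Put
\[
\alpha=|h|+\delta+1,\qquad \beta=\ell-|h^w|-\delta-1 .
\]
It suffices to bound $\beta-\alpha$ above by a constant, so assume $\alpha\le\beta$.

If $\alpha\le i\le\beta$, then $y_i$ is further than $\delta$ from $[1,h]$ and $[y,hy]$, so $d(y_i,hy_j)\le\delta$ for some $j$. Neither $hy$ nor $h^{-1}y$ is shorter than $y$, so
\[
\ell\le d(1,hy)\le i+\delta+(\ell-j)\quad\text{and}\quad \ell\le d(h,y)\le j+\delta+(\ell-i).
\]
Thus $|i-j|\le\delta$, and so $|h^{y_i}|=d(y_i,hy_i)\le2\delta$.

Let $c=h^{y_\alpha}$, $c'=h^{y_\beta}$ and $x=y_\alpha^{-1}y_\beta$. Then $c^x=c'$ and $|x|=\beta-\alpha$. Moreover $x$ is a shortest element of $\gen cx$, for if $c^px$ were shorter than $x$, then $h^py=y_\alpha(c^px)(y_\beta^{-1}y)$ would be shorter than $y$.

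Now $c$ and $c'$ are non-trivial and have length at most $2\delta$, which leaves finitely many possibilities for them. For each possibility, the conjugators from $c$ to $c'$ form finitely many right cosets of $\gen c$, by Proposition~\ref{p:cyclic}(2). So $x$ is a shortest element of a coset from a finite list that does not depend on $h$ or $w$. This bounds $\beta-\alpha$.
\end{proof}

\section{Why $\CL_\Lambda(n)\preceq n^3\mu(n)$}\label{s:upper}

Fix an integer $K\ge1$ that serves in Lemma~\ref{l:hyp} for both $H$ and $E$, and that bounds the lengths of the elements of $T$. Suppose that $u,v\in\Lambda$ are conjugate and $|u|+|v|\le n$. Put
\[
r=n+K,\qquad h=u_H,\qquad e=u_E .
\]
We will find a conjugator of length at most $101\,r^3\mu(7r)$.

Let $w$ be any element with $u^w=v$. Then $h^{w_H}=v_H$ and $e^{w_E}=v_E$, so Lemma~\ref{l:hyp} tells us that
\begin{equation}\label{e:split}
\begin{aligned}
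&\text{if }h\ne1,\text{ then }\ w_H=h^py\ \text{ with }p\in\Z,\ y\in H,\ |y|\le r;\\
&\text{if }e\ne1,\text{ then }\ w_E=e^qx\ \text{ with }q\in\Z,\ x\in E,\ |x|\le r.
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Case 1: $\sigma(u)\ne0$.}
Every $u^jw$ also conjugates $u$ to $v$, so we may choose $w$ with $|\sigma(w)|<|\sigma(u)|\le r$. Both $h$ and $e$ are non-trivial, since $\sigma(h)=\sigma(e)=\sigma(u)$. In \eqref{e:split} we have
\[
|p|\le|p\,\sigma(h)|=|\sigma(w)-\sigma(y)|\le2r ,
\]
so $|w_H|\le 2r|h|+r\le3r^2$. In the same way $|w_E|\le3r^2$. By \eqref{e:coords}, $w_Hs^{-\sigma(w)}w_E$ conjugates $u$ to $v$, and its length is at most $7r^2$.

\medskip
\noindent\emph{Case 2: $\sigma(u)=0$.}
Here $h\in F$, $e\in E_0$ and $u\equiv he$. If $h=e=1$, then $u$ is central and $u=v$. Otherwise at least one line of \eqref{e:split} applies, and it gives $|\sigma(w)|\le r$ because $\sigma(h)=\sigma(e)=0$. Define
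\[
A=\begin{cases}\gen h&\text{if }h\ne1,\\ F&\text{if }h=1,\end{cases}
\qquad\qquad
B=\begin{cases}\gen e&\text{if }e\ne1,\\ E_0&\text{if }e=1.\end{cases}
\]
Then $w_H=ay$ and $w_E=bx$ for some $a\in A$, $b\in B$, $y\in H$ and $x\in E$ with $|y|,|x|\le r$. This is \eqref{e:split}, except that we take $y=s^{\sigma(w)}$ if $h=1$, and $x=s^{\sigma(w)}$ if $e=1$. The element $ys^{-\sigma(w)}$ lies in $F$, so it commutes with $b$ modulo $\lambda$, and \eqref{e:coords} gives
\[
w\equiv ab\,w_0,\qquad\text{where }\ w_0=ys^{-\sigma(w)}x\ \text{ has }\ |w_0|\le3r .
\]

Modulo $\lambda$, both $A$ and $B$ commute with $h$ and with $e$, and hence with $u$. As $\lambda$ is central, the formula $u^z=u\lambda^{\zeta(z)}$ therefore defines a homomorphism $\zeta\colon\gen{A,B}\to\Z$. Put $N=\zeta(ab)$. Then $v=u^w=u^{w_0}\lambda^N$, so
\begin{equation}\label{e:enough}
zw_0\ \text{ conjugates $u$ to $v$ whenever }\ \zeta(z)=N .
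\end{equation}

Let $S$ consist of $h$ (or of $a_1,\dots,a_m$, if $h=1$) together with $e$ (or with the elements of $T$, if $e=1$). Every element of $S$ has length at most $r$, and $\zeta(S)$ generates the image of $\zeta$. Indeed, $S$ generates $\gen{A,B}$ unless $e=1$. If $e=1$, then $u\equiv h$, so $\zeta(z)=\chi_z(h)$ for all $z\in E_0$, and \eqref{e:T} shows that $\zeta(T)$ generates $\zeta(E_0)$.

The element $\lambda^N=(u^{w_0})^{-1}v$ has length at most $7r$, as does $\lambda^{\zeta(z)}=[u,z]$ for each $z\in S$. By Lemma~\ref{l:dist}, $N$ and the members of $\zeta(S)$ have absolute value at most $M=49r^2\mu(7r)$. By Lemma~\ref{l:bezout}, some product $z$ of at most $2M$ elements of $S^{\pm1}$ has $\zeta(z)=N$. By \eqref{e:enough}, $zw_0$ conjugates $u$ to $v$, and
\[
|zw_0|\le 2Mr+3r\le101\,r^3\mu(7r).
\]
This proves the upper bound in Theorem~$1'$.

\section{Why $\CL_\Lambda(n)\succeq\mu(n)$}\label{s:lower}

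Choose $i$ and $k$ with $|k|\le n$ so that $N=\eps(\phi^k(a_i))$ has $|N|=\mu(n)$. Then $\lambda^N=[t,s^{-k}a_is^k]$, so the elements $u=a_1t$ and $v=u\lambda^N$ have $|u|+|v|\le4n+8$. Since $u^{a_1}=u\lambda$ and $u^t=u\lambda^{-1}$,
\begin{equation}\label{e:heis}
u^{a_1^pt^q}=u\lambda^{p-q}\qquad\text{for all }p,q\in\Z .
\end{equation}
In particular, $u$ and $v$ are conjugate.

Suppose $u^w=v$. Then $w_E$ commutes with $t$ in the free group $E$, so $w_E=t^q$ for some $q$, and $\sigma(w)=0$. It follows that $w_H$ lies in the free group $F$. It commutes with $a_1$, so $w_H=a_1^p$ for some $p$. By \eqref{e:coords} and \eqref{e:heis}, $p-q=N$. Proposition~\ref{p:cyclic}(1), applied to $a_1\in H$, now gives
\[
\mu(n)\le|p|+|q|\le C|w_H|+|w_E|\le(C+1)|w| .
\]
Thus $\mu(n)\le(C+1)\,\CL_\Lambda(4n+8)$, and Theorem~$1'$ is proved.

\section{Automorphisms with homological stretch}\label{s:stretch}

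Call $\phi$ \emph{positive} if each $\phi(a_i)$ is a word in $a_1,\dots,a_m$ without inverses.

\begin{lemma}\label{l:positive}
Positive atoroidal automorphisms have homological stretch.
\end{lemma}

\begin{proof}
For $k\ge0$, the length of the positive word $\phi^k(a_i)$ equals $\eps(\phi^k(a_i))$ and is non-decreasing in $k$. If $\phi^m(a_i)$ were a single letter, then two of the $m+1$ letters $a_i,\phi(a_i),\dots,\phi^m(a_i)$ would coincide, and a positive power of $\phi$ would fix $a_i$. So $\phi^m$ at least doubles the length of every positive word, and $\mu(mn)\ge2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
The group is $\Lambda^\phi$ for the positive automorphism $a_1\mapsto a_2$, $a_2\mapsto a_3$, $a_3\mapsto a_1a_2a_3$, which is atoroidal by \cite[Example~3.2]{GS}. Apply Lemma~\ref{l:positive} and Theorem~$1'$.
\end{proof}

We end with the eigenvalue condition from the introduction. Let $\Phi\in\mathrm{GL}_m(\Z)$ be the matrix whose $i$-th column is the abelianisation of $\phi(a_i)$. Note that $\eps$, and hence $\Lambda^\phi$, depends on the basis of $F$ as well as on $\phi$.

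\begin{prop}\label{p:eigen}
Suppose that $\phi$ is atoroidal and $\Phi$ has an eigenvalue $\theta$ with $|\theta|>1$. Then $\CL_{\Lambda^\phi}(n)\simeq2^n$, after replacing at most one basis element $a_i$ by its inverse.
\end{prop}

\begin{proof}
Let $\xi\in\mathbb{C}^m$ be an eigenvector for $\theta$, and write $\eps(\xi)$ for the sum of its coordinates. If $\eps(\xi)=0$, invert some $a_i$ for which $\xi_i\ne0$; this changes the sum to $-2\xi_i$. So we may assume $\eps(\xi)\neq0$. Then
\[
|\theta|^n|\eps(\xi)|=|\eps(\Phi^n\xi)|\le\mu(n)\sum_j|\xi_j| ,
\]
so $\phi$ has homological stretch and Theorem~$1'$ applies.
\end{proof}

\begin{remark}
The adjustment of the basis cannot be omitted. Clay and Pettet \cite{CP} proved that for $m\ge3$, every matrix in $\mathrm{GL}_m(\Z)$ is induced by an atoroidal automorphism of $F$. Take such a $\phi$ with
\[
\Phi=\begin{pmatrix}2&1&0\\1&1&0\\-2&-1&1\end{pmatrix}.
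\]
This matrix has the eigenvalue $(3+\sqrt5)/2$. However, each of its columns sums to $1$, so $\eps\circ\phi=\eps$ and $\mu(n)=1$ for all $n$. Theorem~$1'$ then gives $\CL_{\Lambda^\phi}(n)\preceq n^3$.
\end{remark}

\end{document}
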